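\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Res}{Res}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Tripods and spectral curves of cmc tori]{Tripods and the genus two spectral curves\\ of constant mean curvature tori in $\bbR^3$}
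\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carberry, Kilian, Klein and Schmidt showed that the closure of the genus two spectral curves of constant mean curvature tori in $\bbR^3$, with fixed Sym point, is diffeomorphic to an open triangle. We give a short, self-contained proof. Each of these curves determines a tree with three edges in the upper half plane, and it can be rebuilt from the lengths of the edges. The tree carries a positive measure of total mass $\pi$, and the coordinates on the triangle are the masses of two edges. One estimate for a logarithmic potential takes the place of the analysis of degenerate spectral curves.
\end{abstract}

\maketitle

\section{Introduction and Definitions}

\subsection{Introduction}
The first tori of constant mean curvature (cmc) in $\bbR^3$ were found by Wente \cite{Wen}, and Abresch \cite{Ab} expressed them through elliptic functions. Pinkall and Sterling \cite{PS}, Hitchin \cite{Hit} and Bobenko \cite{Bob} then attached a hyperelliptic spectral curve to every cmc torus. Its genus is at least two. Carberry and Schmidt \cite{CS} proved that in genus two the closure of the spectral curves of tori consists of the curves on which a certain pencil of differentials has a common root on the unit circle. Placing this root at $\lambda=1$ gives a surface $\calS^2_1$. Carberry, Kilian, Klein and Schmidt \cite{CKKS} determined this surface: two abelian integrals map it diffeomorphically onto a triangle.

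Their proof, to our knowledge the only one so far, follows the Whitham flow \cite{GS} until the spectral curve degenerates. It finds the boundary of $\calS^2_1$, treats five types of limit with the help of several blowups, and derives connectedness from the phase portraits of planar vector fields and an explicit description of the Wente family. Whitham deformations of these curves are developed further in \cite{HOS,Og}. The proof given here integrates no flow and considers no singular curve. It replaces the pencil by a single differential $\eta$ with real periods, whose critical graph is a tripod.

Describing curves by the critical graph of a differential, and recovering them by gluing, is a classical method \cite{Str}. Bogatyrev developed it for real hyperelliptic curves \cite{Bog,BG}; see also \cite{KLS} for differentials with real periods and \cite{MO} for the use of slit domains in spectral theory. Our $\eta$ is a quasimomentum differential of the focusing nonlinear Schr\"odinger equation, and graphs of this kind solve the half plane Chebotarev problem of Bertola and Tovbis \cite{BT}. Nodal sets of the differentials in the pencil itself appear in \cite[Section~7]{CKKS}. The local arguments in Sections~\ref{Se:prelim} and~\ref{Se:local} come from \cite{CS,CKKS}, and we include their proofs. What we believe to be new is the description of $\calS^2_1$ by tripods, the interpretation of its coordinates as masses, and the estimate in Lemma~\ref{L:estimate}. We do not reprove the results of \cite{CKKS} on the integrable systems that arise at the boundary.

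\subsection{The definition of $\calH^2$}
We keep the notation of \cite{CKKS}. Let $P^d_\bbR$ be the real vector space of polynomials $b$ of degree at most $d$ with $\lambda^d\,\overline{b(1/\bar\lambda)}=b(\lambda)$. The set $\calH^2$ consists of all $a\in P^4_\bbR$ with four distinct roots, $|a(0)|=1$ and $\lambda^{-2}a(\lambda)>0$ on $\bbS^1$. These are the polynomials
\[
a(\lambda)=\prod_{k=1}^2\frac{(\lambda-\alpha_k)(1-\bar\alpha_k\lambda)}{|\alpha_k|},\qquad 0<|\alpha_k|<1,\quad\alpha_1\ne\alpha_2 .
\]
So $\calH^2$ is a real four-dimensional manifold with local coordinates $\alpha_1,\alpha_2$. The spectral curve $\Sigma=\Sigma_a$ is the compact Riemann surface of genus two given by $\nu^2=\lambda a(\lambda)$. It has the commuting involutions
\[
\sigma(\lambda,\nu)=(\lambda,-\nu),\qquad\rho(\lambda,\nu)=(\bar\lambda^{-1},\bar\lambda^{-3}\bar\nu).
\]
A function or form is called \emph{odd} if $\sigma^*$ changes its sign. The fixed point set $\Sigma_\bbR$ of $\rho$ is the preimage of $\bbS^1$. It is a single circle, and it bounds the preimage $\Sigma^+$ of the open unit disc. We write $y=y(a)$ for the point $(1,\sqrt{a(1)})$ of $\Sigma_\bbR$.

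\subsection{Differentials and $\calB_a$}
For $b\in P^3_\bbR$ the differential
\[
\Theta(b)=\frac{b(\lambda)}{\nu}\,\frac{d\lambda}{\lambda}
\]
is odd and satisfies $\rho^*\Theta(b)=-\overline{\Theta(b)}$. It has poles of order at most two at $\lambda=0,\infty$, no other poles, and no residues. Let $\calB_a$ be the space of those $b$ for which all periods of $\Theta(b)$ are imaginary. It has dimension two, see Lemma~\ref{L:periods}. Along $\Sigma_\bbR$ the form $\Theta(b)$ is imaginary, and it is exact there because $\Sigma_\bbR$ is a boundary. We denote its unique odd primitive by $q:\Sigma_\bbR\to\mi\bbR$. Thus $q(y)=\frac12\int_{\sigma(y)}^y\Theta(b)$, with the integral taken along $\Sigma_\bbR$.

\subsection{The space $\calS^2_1$}
We put
\[
\calS^2_1=\{a\in\calH^2\mid b(1)=0\text{ for all }b\in\calB_a\}.
\]
The frame bundle $\calF$ consists of the triples $(a,b_1,b_2)$ with $a\in\calS^2_1$ and $(b_1,b_2)$ a basis of $\calB_a$. With $q_l$ the primitive belonging to $b_l$, define
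\[
\phi:\calF\to\bbR^2,\qquad\phi(a,b_1,b_2)=-\mi\big(q_1(y),q_2(y)\big).
\]

\subsection{The Main Result}
We prove the following theorem, which is \cite[Theorem~1.3]{CKKS}.

\begin{theorem}\label{Th:main}
The set $\calS^2_1$ is a smooth surface in $\calH^2$, and $\calF$ has a smooth section $b:a\mapsto(a,b_1(a),b_2(a))$ with the following properties.
\begin{enumerate}
\item[(i)] The map $\phi\circ b=(\phi_1,\phi_2)$ is a diffeomorphism from $\calS^2_1$ onto
\[
\triangle=\{(\phi_1,\phi_2)\in\bbR^2\mid\phi_1>0,\ \phi_2>0,\ \phi_1+\phi_2<\pi\}.
\]
\item[(ii)] For $l=1,2$ there is exactly one function $\mu_l$ on $\Sigma_a$, holomorphic away from $\lambda=0,\infty$, such that $d\ln\mu_l=\Theta(b_l(a))$ and $\ln\mu_l$ has an odd branch near $\lambda=0$.
\end{enumerate}
\end{theorem}

\subsection{Outline of proof}
By Riemann's bilinear relations, $a$ lies in $\calS^2_1$ exactly when one explicit differential $\eta$ has real periods. The zero set of $\IM\int\eta$ is then a tripod. Its three normalised edge lengths $s_0,s_1,s_2$ can be prescribed freely and they determine $a$, so $\calS^2_1$ is non-empty and connected. A second explicit differential $\omega$ gives the edges positive masses $m_0,m_1,m_2$ with sum $\pi$. The tripod also singles out a basis of $\calB_a$, and for this basis Cauchy's theorem shows that $\phi=(m_1,m_2)$. This explains the triangle. Finally the inequality $s_k\ge\exp(-24\pi/m_k)$ shows that $\phi\circ b$ is proper. Being a local diffeomorphism, it is a covering of $\triangle$.

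\subsection{Summary of sections}
Section~\ref{Se:prelim} contains two facts about $\calB_a$, and Section~\ref{Se:local} shows that $\phi$ provides local coordinates. In Section~\ref{Se:tripod} we parameterise $\calS^2_1$ by tripods. Section~\ref{Se:mass} constructs the section $b$, computes $\phi$ and proves the estimate. Section~\ref{Se:proof} concludes the proof and locates the Wente family and the tori in $\triangle$.

\section{Preliminary results}\label{Se:prelim}
Let $\langle\cdot,\cdot\rangle$ be the intersection form on $H^1(\Sigma,\bbR)$, extended complex bilinearly, and let $E^\pm\subset H^1(\Sigma,\bbR)$ be the eigenspaces of $\rho^*$ for the eigenvalues $\pm1$. Since $\rho$ reverses orientation, both are isotropic. So they have dimension two, and $\langle\cdot,\cdot\rangle$ puts them in duality. We shall also use that an odd meromorphic function on $\Sigma$, whose poles are simple and lie among the six branch points, has the form $c(\lambda)/\nu$ for a polynomial $c$ with $\deg c\le3$.

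\begin{lemma}\label{L:periods}
Let $a\in\calH^2$. The map $b\mapsto[\IM\Theta(b)]$ is an isomorphism $\calB_a\to E^+$, and $b(0)\neq0$ for all non-zero $b\in\calB_a$. Each $b\in\calB_a$ extends uniquely to a smooth family with constant periods over a neighbourhood of $a$ in $\calH^2$.
\end{lemma}

\begin{proof}
The space $\calB_a$ is the kernel of $P^3_\bbR\to E^-$, $b\mapsto[\RE\Theta(b)]$, so its dimension is at least two. If $\Theta(b)$ is exact, then its odd primitive $c/\nu$ is regular at the four roots of $a$, which forces $c=0$ and $b=0$. Hence $\calB_a\to E^+$ is injective, and therefore bijective. If $b(0)=0$, then $\deg b\le2$, so $\Theta(b)$ is holomorphic with imaginary periods and vanishes. As kernels of constant dimension, the spaces $\calB_a$ form a smooth bundle. The period map identifies it with the flat bundle formed by the spaces $E^+$, which gives the last statement.
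\end{proof}

The next lemma and its proof are a special case of \cite[Theorem~3.2]{CS}.

\begin{lemma}\label{L:gcd}
For $(a,b_1,b_2)\in\calF$ the greatest common divisor of $b_1$ and $b_2$ is $\lambda-1$.
\end{lemma}

\begin{proof}
Otherwise it has degree two, since $b_1$ and $b_2$ are not proportional. Its roots include $1$ and are symmetric under $\lambda\mapsto1/\bar\lambda$, so both lie on $\bbS^1$. By the same symmetry, all three roots of every non-zero $b\in\calB_a$ lie on $\bbS^1$. Thus no non-trivial real combination of $\Theta(b_1)$ and $\Theta(b_2)$ has a zero in $\Sigma^+$.

Let $H:\Sigma^+\to\bbR^2\cup\{\infty\}$ be the odd primitive of $(\RE\Theta(b_1),\RE\Theta(b_2))$. By what we just saw, it is a local diffeomorphism away from $\lambda=0$. In the coordinate $z=\sqrt\lambda$ it is the sum of a smooth map and $M(1/z)$, where the real linear map $M:\bbC\to\bbR^2$ is invertible by Lemma~\ref{L:periods}. So $H$ is a local homeomorphism at $\lambda=0$ too. It tends to $0$ at $\Sigma_\bbR$, and hence it is a proper map, and a covering, over the complement of $0$. The value $\infty$ is taken once, so every non-zero value is taken once. But $H$ is open and vanishes at the branch points $\alpha_1$ and $\alpha_2$, so all small values are taken at least twice. This is a contradiction.
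\end{proof}

\section{The local structure of $\calS^2_1$}\label{Se:local}
We need only the uniqueness part of the infinitesimal Whitham argument in \cite[Sections~4 and~5]{CS} and \cite[Lemma~3.1]{CKKS}.

\begin{proposition}\label{P:local}
The set $\calS^2_1$ is a two-dimensional submanifold of $\calH^2$. The composition of $\phi$ with any local section of $\calF$ with constant periods is a local diffeomorphism.
\end{proposition}

\begin{proof}
Let $(a,b_1,b_2)\in\calF$, and extend $b_1,b_2$ with constant periods to a neighbourhood of $a$ in $\calH^2$. On this neighbourhood consider
\[
F=\big(b_1(1),\,b_2(1),\,-\mi q_1(y),\,-\mi q_2(y)\big)\in\bbR^4.
\]
The first two components cut out $\calS^2_1$ and the last two give $\phi$. So it suffices to show that $dF$ is injective at $a$.

Let $\dot a\in\ker dF$, and let a dot denote the derivative in this direction at fixed $\lambda$. The derivative of $\Theta(b_l)$ is odd, has at most double poles at the branch points and no other poles, and has vanishing periods. It therefore equals $d(c_l/\nu)$ with $\deg c_l\le3$, which means
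\begin{equation}\label{eq:whitham}
2a\dot b_l-\dot ab_l=2\lambda ac_l'-(a+\lambda a')c_l .
\end{equation}
The derivative of $q_l(y)$ is $c_l(1)/\sqrt{a(1)}$, so $c_l(1)=0$. As $b_l(1)=\dot b_l(1)=0$, equation~\eqref{eq:whitham} gives $c_l'(1)=0$ as well. At a root $\alpha$ of $a$ it gives
\begin{equation}\label{eq:root}
\dot a(\alpha)\,b_l(\alpha)=\alpha\,a'(\alpha)\,c_l(\alpha).
\end{equation}
Hence $c_1b_2-c_2b_1$ vanishes at the four roots of $a$ and to third order at $1$. Its degree is at most six, so it is zero. By Lemma~\ref{L:gcd} the quadratic polynomial $b_l/(\lambda-1)$ then divides $c_l/(\lambda-1)^2$, which has degree at most one. Thus $c_1=c_2=0$. Now \eqref{eq:root} and Lemma~\ref{L:gcd} show that $\dot a(\alpha)=0$ for every root $\alpha$. So the roots are stationary and $\dot a=0$.
\end{proof}

\section{The tripod of a spectral curve}\label{Se:tripod}

\subsection{The differentials $\omega$ and $\eta$}
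The coordinate $x=\mi(1+\lambda)/(1-\lambda)$ maps the unit disc onto the upper half plane $\bbH$, and it sends $\lambda=0,1$ to $x=\mi,\infty$. Let $e_1,e_2$ be the images of $\alpha_1,\alpha_2$. Then $\calH^2$ becomes the set of unordered pairs of distinct points in $\bbH\setminus\{\mi\}$. For $a\in\calH^2$ we define on $\Sigma$
\begin{equation}\label{eq:omega}
\omega=\sqrt{\frac{x^2+1}{p(x)}}\;dx,\qquad\eta=(x-r)\,\omega,\qquad\text{where}\quad p(x)=\prod_{k=1}^2(x-e_k)(x-\bar e_k).
\end{equation}
The sign of the root and the real number $r$ are fixed by the expansion $\omega=(x^{-1}+rx^{-2}+\dots)\,dx$ at $y$. Hence $\eta=(1+O(x^{-2}))\,dx$ at $y$. The differential $\eta$ is odd and satisfies $\rho^*\eta=\bar\eta$. Its only poles are $y$ and $\sigma(y)$, it has no residues, and it has double zeros at $\lambda=0,\infty$.

\begin{proposition}\label{P:reciprocity}
A polynomial $a\in\calH^2$ belongs to $\calS^2_1$ if and only if all periods of $\eta$ are real.
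\end{proposition}

\begin{proof}
Let $b\in\calB_a$ and $\Theta=\Theta(b)$. Near $y$ we have $q=q(y)+\kappa/x+\dots$ with $\kappa\in\mi\bbR$, and $\kappa=0$ if and only if $b(1)=0$. The bilinear relation for differentials without residues \cite[Section~III.3]{FK} states that
\[
\langle\Theta,\eta\rangle=2\pi\mi\sum\Res\Big(\eta\textstyle\int\Theta\Big),
\]
where any local primitives of $\Theta$ may be used. The points $\lambda=0,\infty$ contribute nothing, because $\eta$ vanishes there. Each of $y$ and $\sigma(y)$ contributes the residue $-\kappa$. Since $\Theta$ has imaginary periods, taking real parts gives
\[
\langle\IM\Theta,\IM\eta\rangle=4\pi\mi\kappa .
\]
By Lemma~\ref{L:periods}, $a$ therefore lies in $\calS^2_1$ if and only if $[\IM\eta]$ annihilates $E^+$. As $[\IM\eta]\in E^-$, this is equivalent to $[\IM\eta]=0$.
\end{proof}

\subsection{The critical graph}
Let $a\in\calS^2_1$. Then $\IM\eta$ has a unique odd primitive $h$ on $\Sigma\setminus\{y,\sigma(y)\}$. It satisfies $\rho^*h=-h$, so it vanishes on $\Sigma_\bbR$ as well as at the branch points. Its modulus $|h|$ is a subharmonic function of $x\in\bbC$. Let $T$ be the closure of the set of zeros of $|h|$ in $\bbH$.

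\begin{lemma}\label{L:tripod}
The set $T$ is a tree with three edges, which join $\mi$ to $r$, $e_1$ and $e_2$. It meets $\bbR$ only at $r$.
\end{lemma}

\begin{proof}
Let $x_0$ be a zero of $|h|$, and let $n-2$ be the order of the quadratic differential $\eta^2$ at $x_0$ in the $x$-plane. Then $\zeta=(\int_{x_0}^x\eta)^{2/n}$ is a local coordinate, and
\begin{equation}\label{eq:normal}
|h|=|\IM\zeta^{n/2}| .
\end{equation}
So exactly $n$ arcs of the zero set leave $x_0$. By \eqref{eq:omega} we have $n=1$ at $e_1$ and $e_2$, $n=3$ at $\mi$, $n=4$ at $r$, and $n=2$ at all other points of $\bbH\cup\bbR$. Of the four arcs at $r$, two are real and one enters $\bbH$. Near $y$, $h$ is the imaginary part of a series $x+O(1/x)$ with real coefficients. Its reciprocal is a coordinate $\zeta$ at $x=\infty$, and the zeros near this point are real.

Thus $T$ is a compact graph with one vertex of valence three and three vertices of valence one. By the maximum principle it contains no closed curve. The component of $\mi$ is therefore a tree with at least three ends, and no ends are left for another component.
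\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.0]
\draw (-2,0)--(2,0);
\draw[very thick] (0,0) to[out=90,in=265] (0.08,0.9);
\draw[very thick] (0.08,0.9) to[out=145,in=315] (-1.1,1.85);
\draw[very thick] (0.08,0.9) to[out=25,in=220] (1.3,1.65);
\foreach \P in {(0,0),(0.08,0.9),(-1.1,1.85),(1.3,1.65)} \fill \P circle (1.6pt);
\node[below] at (0,0) {\small$r$};
\node[above] at (0.1,0.95) {\small$\mi$};
\node[left] at (-1.1,1.85) {\small$e_1$};
\node[right] at (1.3,1.65) {\small$e_2$};
\node[right] at (0.03,0.4) {\small$T_0$};
\node at (-0.8,1.15) {\small$T_1$};
\node at (1.0,1.0) {\small$T_2$};
\node at (-1.6,0.55) {\small$D$};
\draw[->] (2.5,0.9)--(3.5,0.9) node[midway,above] {\small$w$};
\draw (4,0)--(10,0);
\draw[very thick] (4.6,0)--(9.4,0);
\foreach \t in {4.6,5.4,7.2,8.6,9.4} \fill (\t,0) circle (1.6pt);
\node[above left] at (4.6,0) {\small$0$};
\node[above right] at (9.4,0) {\small$1$};
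\node[below] at (5.0,0) {\small$I_0$};
\node[below] at (6.3,0) {\small$I_1$};
\node[below] at (7.9,0) {\small$I_2$};
\node[below] at (9.0,0) {\small$I_0$};
\draw[densely dashed,<->] (5.8,0.06) arc (180:0:0.5);
\draw[densely dashed,<->] (7.5,0.06) arc (180:0:0.4);
\draw[densely dashed,<->] (5.0,0.06) arc (180:0:2.0 and 1.4);
\end{tikzpicture}
\caption{The tripod, and the identifications $t\sim t^*$ which recover it.}\label{fig:tripod}
\end{figure}

The domain $D=\bbH\setminus T$ is simply connected, and its preimage in $\Sigma$ has two components. We identify $D$ with the one on which $h>0$. Its boundary contains $y$. Since $h$ changes sign across the edges, $\sigma$ interchanges the two banks of each edge.

On $D$ the differential $\eta$ has a primitive $w$ with $\IM w=h$. The map $w:D\to\bbH$ has no critical points. It is proper, because $h$ vanishes on $T\cup\bbR$ and $w\sim x$ at infinity. Hence it is biholomorphic. By \eqref{eq:normal} it extends to the boundary, where $|dw|=|\eta|$. The positively oriented boundary follows the real axis up to $r$, passes once around $T$, and continues along the real axis. Let $T_0$ be the edge ending at $r$. We number the other edges $T_1,T_2$, and their ends $e_1,e_2$, in the order in which they are passed, see Figure~\ref{fig:tripod}. Put
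\[
L=2\int_T|\eta|,\qquad s_k=\frac2L\int_{T_k}|\eta|\quad(k=0,1,2).
\]
Then $s=(s_0,s_1,s_2)$ lies in the open simplex $\calL=\{s\in(0,1)^3\mid s_0+s_1+s_2=1\}$.

From now on we divide $w$ by $L$ and add a real constant, so that $\eta=L\,dw$ and $T$ corresponds to $[0,1]$. The edges then correspond to the sets
\[
I_0=\big[0,\tfrac{s_0}2\big]\cup\big[1-\tfrac{s_0}2,1\big],\qquad I_1=\big[\tfrac{s_0}2,\tfrac{s_0}2+s_1\big],\qquad I_2=\big[\tfrac{s_0}2+s_1,1-\tfrac{s_0}2\big]
\]
of lengths $s_0,s_1,s_2$. Any two of these sets intersect. For $t\in I_k$ let $t^*$ be the mirror image of $t$ in the centre of symmetry of $I_k$. The points $t$ and $t^*$ correspond to opposite banks of $T_k$. So the inverse map $x=g(w)$, which is continuous up to $\bbR$, satisfies $g(t^*)=g(t)$.

\subsection{Recovering the curve}

\begin{proposition}\label{P:welding}
The tripod moves by an isotopy when $a$ varies in $\calS^2_1$, and $s:\calS^2_1\to\calL$ is a homeomorphism.
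\end{proposition}

\begin{proof}
As $a$ varies in $\calS^2_1$, the points $e_1,e_2,\mi,r,\infty$ move continuously and $\eta^2$ keeps its order at each of them. The finite ones remain zeros of $|h|$. So the coordinates $\zeta$ at these five points can be chosen to depend continuously on $a$. The same is true at any other zero, where we use a local primitive of $\eta$ with imaginary part $h$. Finitely many of these charts cover $T\cup\bbR\cup\{\infty\}$, and in each of them the zero set is a fixed union of rays. On the compact remainder of the closed half plane, a small change of $a$ creates no zeros. Hence $T$ moves by an isotopy, which preserves the numbering of the edges. As $\int_{T_k}|\eta|=|\int_{T_k}\eta|$, the map $s$ is continuous. By Proposition~\ref{P:local} and invariance of domain, it remains to show that $s$ is bijective.

Given a point $s\in\calL$, cut the $w$-sphere along $[0,1]$ and glue each of the two banks to itself by $t\sim t^*$. Each closed half plane becomes a closed disc, so the result $X_s$ is a sphere. The gluing maps have the form $w\mapsto\mathrm{const}-w$. Therefore $X_s$ is a Riemann surface on which $dw^2$ is a meromorphic quadratic differential, of order $n-2$ at a point with cone angle $n\pi$. It has
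\begin{itemize}
\item simple poles at the midpoints of $I_1$ and $I_2$ on either bank;
\item a simple zero on either bank, where the three end points of $I_1$ and $I_2$ are identified;
\item a double zero at the point $0\sim1$, and a pole of order four at $w=\infty$.
\end{itemize}
Complex conjugation induces an anti-holomorphic involution of $X_s$, whose fixed circle separates the two discs. By uniformisation there is a unique biholomorphic map $x:X_s\to\bbP^1$ which takes the upper disc to $\bbH$, its simple zero to $\mi$, and $w=\infty$ to $\infty$. The images $e_1,e_2$ of the two upper simple poles define a polynomial $a\in\calH^2$. Comparing divisors gives
\[
dw^2=C\,(x-r')^2\,\frac{x^2+1}{p(x)}\,dx^2
\]
with $r'\in\bbR$, and $C>0$ because $dw^2$ is positive along the fixed circle. Since $dw$ has no residue at infinity, $r'=r$ and $dw=\pm\sqrt C\,\eta$. Analytic continuation can only change $w$ into $\pm w$ plus a real constant. So $\eta$ has real periods, and $a\in\calS^2_1$ by Proposition~\ref{P:reciprocity}. Moreover $\sqrt C\,|h|=|\IM w|$, so $T$ is the image of the upper bank and $s(a)=s$.

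Conversely, let $a\in\calS^2_1$ satisfy $s(a)=s$. Its map $g$ and the Schwarz reflection of $g$ induce a homeomorphism $X_s\to\bbP^1$. This is holomorphic off finitely many analytic arcs, and hence everywhere. It is normalised in the same way as $x$, so it equals $x$. Thus $a$ is the polynomial constructed above.
\end{proof}

\section{The map $\phi$ and the masses of the edges}\label{Se:mass}

\subsection{The global section}
Let $a\in\calS^2_1$ and $b\in\calB_a$. We continue $q$ from $y$ to a primitive of $\Theta(b)$ on $D$, and regard it as a function of $w$. Since $\Theta(b)$ is odd and $\sigma$ interchanges the banks, there are constants $\gamma_k=\gamma_k(b)$ with
\begin{equation}\label{eq:jump}
q(t)+q(t^*)=2\gamma_k\qquad\text{for $t$ in the interior of }I_k .
\end{equation}
The set $\bbR\setminus(0,1)$, together with $\infty$, corresponds to an arc of $\Sigma_\bbR$ through $y$ whose end points are interchanged by $\sigma$. On this arc $q$ is the original odd function, so $\gamma_0=0$.

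\begin{lemma}\label{L:section}
There is a unique basis $(b_1,b_2)$ of $\calB_a$ with $\gamma_k(b_l)=\pi\mi\,\delta_{kl}$ for $k,l=1,2$. It generates the lattice of all $b\in\calB_a$ for which the periods of $\Theta(b)$ lie in $2\pi\mi\bbZ$. These bases form a smooth section of $\calF$ with locally constant periods.
\end{lemma}

\begin{proof}
By \eqref{eq:jump}, the continuation of $q$ across $T_k$ into $\sigma(D)$ is $2\gamma_k-q\circ\sigma$. So a loop which leaves $D$ through $T_j$ and returns through $T_k$ has the period $2(\gamma_j-\gamma_k)$. Such loops generate $H_1(\Sigma^+,\bbZ)$. Together with their images under $\rho$, which have the same periods, they generate $H_1(\Sigma,\bbZ)$. Hence the group of periods of $\Theta(b)$ is generated by $2\gamma_1$ and $2\gamma_2$. By Lemma~\ref{L:periods} the map $b\mapsto(\gamma_1,\gamma_2)$ is thus an isomorphism $\calB_a\to(\mi\bbR)^2$, which proves the first two statements. The loops move continuously with $T$, so the periods of $\Theta(b_1)$ and $\Theta(b_2)$ are locally constant by Proposition~\ref{P:welding}. Smoothness follows from Lemma~\ref{L:periods}.
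\end{proof}

\subsection{The masses}
On $D$ we write $\omega=G(w)\,dw$. By \eqref{eq:omega},
\[
G(w)=\frac{L}{g(w)-r}.
\]
This function is holomorphic on $\bbH$ and continuous up to $\bbR\setminus\{0,1\}$. At $0$ and $1$ it grows like the inverse square root of the distance, by \eqref{eq:normal}, and $G(w)=w^{-1}+O(w^{-2})$ at infinity. It is real on $\bbR\setminus[0,1]$. For $0<t<1$ we have $g(t)\in\bbH$, and therefore
\[
G(t^*)=G(t),\qquad f(t):=-\tfrac1\pi\IM G(t)>0 .
\]
Schwarz reflection and Cauchy's integral formula give
\begin{equation}\label{eq:cauchy}
G(w)=\int_0^1\frac{f(t)\,dt}{w-t},\qquad\int_0^1f(t)\,dt=1 .
\end{equation}
We define the \emph{mass} of the edge $T_k$ as
\begin{equation}\label{eq:mass}
m_k=\pi\int_{I_k}f(t)\,dt=2\int_{T_k}|\IM\omega| .
\end{equation}
The three masses are positive and $m_0+m_1+m_2=\pi$.

\begin{proposition}\label{P:mass}
For the basis of Lemma~\ref{L:section} we have $\phi(a,b_1,b_2)=(m_1,m_2)$.
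\end{proposition}

\begin{proof}
We apply Cauchy's theorem to $q_lG\,dw$ on a large half disc in $\bbH$. The singularities on $\bbR$ do not contribute. They have order $\frac12$ at $0$ and $1$, and order $\frac13$ at the three points over $x=\mi$, where $q_l=O(|x-\mi|^{-1/2})$. The integral over the semicircle tends to $\pi\mi\,q_l(y)=-\pi\phi_l$. On $\bbR\setminus[0,1]$ the integrand is imaginary. Taking real parts, and then using \eqref{eq:jump} and $G(t^*)=G(t)$, we obtain
\[
\pi\phi_l=\RE\int_0^1q_lG\,dt=\RE\sum_{k=0}^2\gamma_k(b_l)\int_{I_k}G\,dt=\RE\Big(\pi\mi\int_{I_l}G\,dt\Big)=\pi m_l .\qedhere
\]
\end{proof}

\subsection{Short edges have small mass}

\begin{lemma}\label{L:estimate}
For all $a\in\calS^2_1$ and $k=0,1,2$ we have $s_k\ge\exp(-24\pi/m_k)$.
\end{lemma}

\begin{proof}
The potential $u(w)=\int_0^1\ln|w-t|\,f(t)\,dt$ is continuous, since $f\in L^{3/2}$. It satisfies $u\le0$ on $[0,1]$. As $\int_0^1\ln|t'-t|\,dt'\ge-1-\ln2>-2$ for all $t\in[0,1]$, we have $\int_0^1u\ge-2$. By \eqref{eq:cauchy}, $u'=\RE G$ on $(0,1)$. Together with $G(t^*)=G(t)$ this shows that $u(t)+u(t^*)$ is constant on each of $I_0,I_1,I_2$.

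Choose $j$ with $s_j\ge\frac13$. The constant on $I_j$ is twice the mean of $u$ over $I_j$, so for all $t\in I_j$
\[
u(t)\ge u(t)+u(t^*)=\frac2{s_j}\int_{I_j}u\ge6\int_0^1u\ge-12 .
\]
Now pick $t_0\in I_j\cap I_k$, and let $J$ be the connected component of $I_k$ containing $t_0$. Its length is at most $s_k$. Since $f(t^*)=f(t)$, we have $\int_Jf\ge m_k/2\pi$. Therefore
\[
-12\le u(t_0)\le\int_J\ln|t_0-t|\,f(t)\,dt\le\frac{m_k}{2\pi}\ln s_k .\qedhere
\]
\end{proof}

\section{The Proof of Theorem~\ref{Th:main}}\label{Se:proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Let $b$ be the section of Lemma~\ref{L:section}. By Proposition~\ref{P:local}, $\calS^2_1$ is a smooth surface and $\phi\circ b$ is a local diffeomorphism. By Proposition~\ref{P:mass} this map equals $(m_1,m_2)$, so it takes values in $\triangle$. Over a compact subset of $\triangle$ all three masses are bounded away from zero. By Lemma~\ref{L:estimate} the lengths $s$ then stay in a compact subset of $\calL$, and by Proposition~\ref{P:welding} the polynomials $a$ stay in a compact subset of $\calS^2_1$. So $\phi\circ b:\calS^2_1\to\triangle$ is a proper local diffeomorphism. Its domain is non-empty and connected by Proposition~\ref{P:welding}, and $\triangle$ is simply connected. Hence it is a covering with one sheet. This proves~(i).

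Near $\lambda=0$ the form $\Theta(b_l)$ has exactly one odd primitive. Its periods lie in $2\pi\mi\bbZ$, so the exponential of this primitive continues to a single-valued holomorphic function on the complement of $\lambda=0,\infty$. Any function $\mu_l$ as in~(ii) agrees with this one near $\lambda=0$, and hence everywhere. This proves~(ii).
\end{proof}

\begin{remark}
The section is unique up to interchanging $b_1$ and $b_2$, so it is the one found in \cite{CKKS}. Indeed, by Lemma~\ref{L:section} and connectedness, any other section as in Theorem~\ref{Th:main} arises from $b$ by a constant integer matrix. This matrix maps $\triangle$ onto itself, so it is a permutation matrix.
\end{remark}

We also recover the positions of the Wente family and of the tori, both determined in \cite{CKKS}. Recall from \cite[Section~2]{CS} that $a\in\calS^2_1$ belongs to a cmc torus with Sym point $1$ if and only if some basis of $\calB_a$ has functions $\mu_1,\mu_2$ as in Theorem~\ref{Th:main}~(ii) with $\mu_1(y)=\mu_2(y)=\pm1$.

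\begin{corollary}
The map $\phi\circ b$ takes the Wente family $\calS^2_1\cap\bbR[\lambda]$ onto the bisector $\{\phi_1=\phi_2\}$ of $\triangle$, and it takes the spectral curves of cmc tori onto $\triangle\cap(\pi\bbQ)^2$.
\end{corollary}

\begin{proof}
Conjugating the coefficients of $a$ reflects $\omega^2$, $\eta^2$ and $T$ in the imaginary axis. This preserves $\calS^2_1$ by Proposition~\ref{P:reciprocity}, and it interchanges $T_1$ with $T_2$, hence $m_1$ with $m_2$. The first claim follows because $\phi\circ b$ is bijective.

By Lemma~\ref{L:section}, the elements of $\calB_a$ which have a function $\mu$ as in Theorem~\ref{Th:main}~(ii) are the combinations $n_1b_1+n_2b_2$ with $n_1,n_2\in\bbZ$. On $\Sigma_\bbR$ the function $\mu$ is a constant multiple of $e^q$, and $\sigma$ inverts both functions. So $\mu(y)=\pm\exp(\mi(n_1\phi_1+n_2\phi_2))$. If this equals $\pm1$ for two independent pairs $(n_1,n_2)$, then $\phi_1,\phi_2\in\pi\bbQ$. Conversely, if $\phi_1,\phi_2\in\pi\bbQ$, then a suitable even multiple of $(b_1,b_2)$ satisfies the closing condition.
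\end{proof}

\end{document}
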